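\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\sfC}{\mathsf C}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Planar random-cluster model: the scaling relation\\ for a negative specific heat exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling relations of Duminil-Copin and Manolescu for the random-cluster model on $\bbZ^2$ leave out $\alpha=2-2\nu$ when $\alpha<0$, that is, when $q<2$. We prove this relation for every $1<q<4$, with $\alpha$ defined through the Fisher zeros. The number of zeros per edge within distance $r$ of $p_c$, maximised over boundary conditions, is of order $\xi(p_c+r)^{-2}$. We also prove the relation for real $p$ when $q$ belongs to an interval $(q_0,2)$. There the specific heat has a cusp of order $|p-p_c|^{-2}\xi(p)^{-2}$. The real form of the relation remains open for $1<q\le q_0$.
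\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Near a continuous phase transition in the plane, each square of side the correlation length is expected to contribute an amount of order one to the singular part of the free energy. In terms of the specific heat exponent $\alpha$ and the correlation length exponent $\nu$, this reads
\begin{equation}\tag{R6}\label{R6}
\alpha=2-2\nu .
\end{equation}
Extending the work of Kesten \cite{Kes87} on Bernoulli percolation, Duminil-Copin and Manolescu \cite{DM} established the scaling relations of the planar random-cluster model with $1\le q\le4$. The one exception is \eqref{R6} for negative $\alpha$. In that case they obtain $\alpha\le2-2\nu$ \cite[Rem.~8.4]{DM} and ask for the reverse inequality \cite[Question~1]{DM}.

Much has been learnt since. Liu, Wu and Zhuang \cite{LWZ} computed the mixing rate exponent assuming conformal invariance. Convergence of the loops to CLE was obtained in \cite{OAI}, and Pei \cite{Pei} deduced that, for $1<q<4$,
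\begin{equation}\label{eq:exponents}
\iota=\frac{3\kappa}8-1,\qquad \nu=\frac1{2-\iota},\qquad\text{where }\kappa=\frac{4\pi}{\arccos(-\sqrt q/2)}.
\end{equation}
This gives $\alpha$ for $q>2$. For $1<q<2$ it shows only that the specific heat is bounded, and we know of no lower bound on the singularity for any such $q$. The obstacle is a possible cancellation. For $q\ge2$ the singular term dominates a sum of non-negative covariances, whereas for $q<2$ it is the difference of two such sums.

The exponent $\alpha$ has two classical definitions. One uses the derivatives of the free energy at real temperatures. The other goes back to Fisher \cite{Fis65}: the number of complex zeros of the partition function within distance $r$ of the critical point should be $r^{2-\alpha}$ per unit volume \cite{IPZ,JK}. For the Ising model this density is known exactly \cite{Fis65,LW}. We prove \eqref{R6} for all $1<q<4$ with the second definition, and for an interval of values $q<2$ with the first.

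\subsection{Definition of the model}

We refer to \cite{Gri06} for background. Fix $1<q<4$ and parametrise the edge-weight by $p/(1-p)=\sqrt q\,e^t$, so that $t=0$ is critical. Let $\La_n$ be the subgraph of $\bbZ^2$ spanned by $\{-n,\dots,n\}^2$. As in \cite{DM}, a boundary condition $\psi$ is any partition of $\partial\La_n$. The free and wired ones are denoted by $0$ and $1$. For $z\in\mathbb C$, set
\[
Z_{\La_n}^\psi(z):=\sum_{\omega}(\sqrt q\,e^z)^{|\omega|}q^{\cl(\omega^\psi)}.
\]
Here $\omega$ ranges over the sets of open edges, and $\cl(\omega^\psi)$ counts the clusters once each class of $\psi$ is identified to a point. We also use the cylinder $\sfC_{n,m}:=(\bbZ/m\bbZ)\times\{-n,\dots,n\}$, with free boundary conditions.

The letter $G$ stands for either a box with a boundary condition or a cylinder. Write $|G|$ for its number of edges, $Z_G$ for its partition function and $\phi_{G,t}$ for the corresponding measure. Let $\calN_G(r)$ be the number of zeros of $Z_G$ in $\{|z|\le r\}$, with multiplicity. The notation $G\to\infty$ means $n\to\infty$, uniformly in $\psi$; for cylinders we first let $m\to\infty$.

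Let $\phi_t$ be the infinite-volume measure and $\phi:=\phi_0$. Let $\xi(t)$ be the correlation length. For $t<0$ it is defined by $\phi_t[0\leftrightarrow\partial\La_n]=e^{-n/\xi(t)+o(n)}$, and for $t>0$ by the same formula with the cluster of $0$ required to be finite. Finally, for real $t$, let
\[
F(t):=\lim_{G\to\infty}|G|^{-1}\log Z_G(t).
\]
Up to a constant factor and the change of variable, $F$ is the free energy $f$ of \cite{DM}.

\subsection{The scaling relation in the complex plane}

\begin{theorem}[Density of Fisher zeros]\label{thm:zeros}
Fix $1<q<4$. There exist $c,C,r_0>0$ such that, for every $0<r\le r_0$ and every $n$ large enough in terms of $r$,
\[
\frac c{\xi(r)^{2}}\le\max_\psi\frac{\calN_{\La_n}^\psi(r)}{|\La_n|}\le\frac C{\xi(r)^{2}}.
\]
\end{theorem}

Since $\xi(r)=r^{-\nu+o(1)}$, Fisher's exponent exists and equals
\[
\alpha=2-2\nu=\frac23\cdot\frac{16-3\kappa}{8-\kappa},
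\]
whatever its sign. We leave out $q=4$ because \cite{Pei} does.

The upper bound comes from a multi-scale estimate on the critical measure with complex weights. The lower bound for $q<2$ compares two costs. Forcing long clusters to cross the box with a small density $\delta$ costs $\delta^2$ per unit volume at criticality, and $\delta$ away from it. Potential theory shows that these costs are incompatible with a shortage of zeros. This argument must use that $q\ne1$, since Bernoulli percolation has no zeros near $p_c$. It does so through the invertibility of a matrix indexed by boundary conditions.

\subsection{The scaling relation on the real axis}

\begin{theorem}[Cusp of the specific heat]\label{thm:cusp}
There exists $q_0\in(1,2)$ such that, for $q_0<q<2$, the function $F$ is twice continuously differentiable near $0$ and, for small $t\ne0$,
\[
F''(0)-F''(t)\asymp t^{-2}\xi(t)^{-2}=|t|^{2\nu-2+o(1)}.
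\]
\end{theorem}

As $0<2\nu-2<2/3$, the free energy has no third derivative at the critical point. If $\alpha$ is defined as in \cite{DM}, by $|F'''(t)|=|t|^{-\alpha-1+o(1)}$, integration gives $\alpha=2-2\nu$. This answers \cite[Question~1]{DM} for $q_0<q<2$.

In two situations, the maximum over boundary conditions in Theorem~\ref{thm:zeros} is unnecessary.

\begin{theorem}[Prescribed boundary conditions]\label{thm:fixed}
(i) If $q_0<q<4$, both bounds of Theorem~\ref{thm:zeros} hold for every $\psi$.

(ii) If $q\in(1,2)$ is transcendental, then for small $r$,
\[
\liminf_{n\to\infty}\limsup_{m\to\infty}\frac{\calN_{\sfC_{n,m}}(r)}{|\sfC_{n,m}|}\asymp\xi(r)^{-2}.
\]
\end{theorem}

\subsection{Open questions}

Our results fall short of the full conjecture in two respects. First, we have no explicit value for $q_0$, and Theorem~\ref{thm:zeros} does not exclude a cancellation of the singular term along the real axis.

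\begin{question}
Extend Theorem~\ref{thm:cusp} to all $1<q<2$.
\end{question}

Second, for $q\le q_0$ the boundary condition attaining the lower bound in Theorem~\ref{thm:zeros} is not identified, and it may be non-planar.

\begin{question}
Show that free boundary conditions on $\La_n$ attain the lower bound for all $1<q<2$.
\end{question}

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} lists the results that we import and proves two mixing lemmas. Section~\ref{sec:upper} bounds the number of zeros from above, Section~\ref{sec:cusp} proves Theorem~\ref{thm:cusp}, and Section~\ref{sec:lower} bounds the number of zeros from below.

\subsection*{A word about constants}

The constants $c,C$ and those in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $q$, but not on scales, on small $t$ or on boundary conditions. It is stated at the end of the introduction of \cite{DM} that the constants of that paper can be chosen uniformly in $q$ away from $1$ and $4$. We use this, for $q\in[3/2,2]$, only to obtain $q_0<2$. Theorems~\ref{thm:zeros} and~\ref{thm:fixed}(ii) do not rely on it. Statement numbers in \cite{DM} refer to the version of November 2020.

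\section{Preliminaries}\label{sec:prelim}

\subsection{Known estimates}

For an edge $e$ at the origin, the critical mixing rate $\De(R):=\phi^1_{\La_R}[\omega_e]-\phi^0_{\La_R}[\omega_e]$ is positive and non-increasing. Set
\[
\De(r,R):=\frac{\De(R)}{\De(r)},\qquad w(R):=\frac1{R^2\De(R)}.
\]
By \cite[Thm.~1.6(ii)]{DM}, $\De(r,R)$ is comparable to the two-scale mixing rate of that paper. Norms $\|\cdot\|_s$ and unlabelled covariances refer to $\phi$. Besides the FKG inequality, the Markov property and the crossing estimates \cite[Thm.~2.1]{DM}, we use the following.

\begin{itemize}
\item[(A)] \cite[Props.~1.8 and 2.9]{DM} For $r\le R$, we have $(r/R)^{2-c}\lesssim\De(r,R)\lesssim(r/R)^c$.

\item[(B)] \cite[Thm.~1.6(v)]{DM} If $2r\le R$, $X$ depends on the edges of $\La_r$ and $Y$ on the edges with no endpoint in $\La_R$, then $|\Cov(X,Y)|\lesssim\De(r,R)\|X\|_1\|Y\|_1$.

\item[(C)] \cite[Thm.~1.6(iv) and Sec.~4.5]{DM} The probability of four alternating arms between $\partial\La_r$ and $\partial\La_R$ satisfies $\pi_4(r,R)\lesssim(r/R)^c\De(r,R)$.

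\item[(D)] \cite[Prop.~2.9]{DM} There is an integer $M_0$ such that $\phi^\psi_{\La_{M_0R}}[A]\le2\phi[A]$ for all $R$, all $\psi$ and all events $A$ depending on $\La_R$.

\item[(E)] \cite[Thms.~1.3 and 1.11]{DM} The characteristic length $L_t$ is non-increasing in $t>0$. It satisfies $L_t\asymp\xi(t)\asymp\xi(-t)$ and $w(L_t)\asymp t$.

\item[(F)] \cite[Thm.~1.6(iii), Lem.~5.3, Cor.~7.1(iii), Sec.~8.2.4]{DM} For $t>0$, let $\Gamma_t(f)$ be the covariance of $\omega_e$ and $\omega_f$ under $\phi_t$, and let $d:=1\vee\operatorname{dist}(e,f)$. Then $F''(t)=\sum_f\Gamma_t(f)$. For $d>L_t$ we have $0\le\Gamma_t(f)\lesssim\De(L_t)^2e^{-cd/L_t}$. For $d\le L_t$,
\[
\Gamma_t(f)\asymp\De(d)^2,\qquad|\partial_t\log\Gamma_t(f)|\lesssim d^2\De(d)+\sum_{\ell=d}^{L_t}\ell\,\De(\ell)\De(d,\ell).
\]

\item[(G)] \cite[Thm.~1.1]{Pei} As $R/r\to\infty$, $\De(r,R)=(r/R)^{\iota+o(1)}$ uniformly in $r$, with $\iota$ as in \eqref{eq:exponents}.
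\end{itemize}

Note that $\iota<5/4$, and that $\iota>1$ exactly when $q<2$. Fix $\theta:=13/10$, so that $\iota<\theta<4/3$. By (G) and (E), for $r\le R$ and $0<x\le1$,
\begin{gather}
\De(r,R)\gtrsim(r/R)^\theta,\qquad(r/R)^2\le\frac{w(R)}{w(r)}\lesssim(r/R)^{2-\theta},\label{eq:w}\\
x^{-1/2}\lesssim\frac{\xi(xt)}{\xi(t)}\lesssim x^{-1/(2-\theta)}.\label{eq:xi}
\end{gather}

\subsection{Blocks and their connectivities}

The \emph{$R$-block} based at $x$ is the set $B$ of the $2R^2$ edges whose left or bottom endpoint lies in $x+\{0,\dots,R-1\}^2$. Let $N_B$ be its number of open edges. Let $\partial B$ be the set of vertices incident to edges of both $B$ and its complement, and let $\pi_B$ be the partition of $\partial B$ given by open connections inside $B$.

The clusters meeting $\partial B$ are determined by $\pi_B$ and the edges outside $B$. Hence, given these data, the law of $\omega$ in $B$ depends on $\pi_B$ alone. In particular, \emph{disjoint blocks are independent given their partitions and the remaining edges}. Their conditional laws are the same under $\phi$ as under $\phi_{G,0}$, provided the blocks lie away from $\partial G$. Moreover, if a block $Q$ is tiled by blocks $B$, then $\pi_Q$ is a function of the $\pi_B$.

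The first lemma extends (B) to connectivities. Its proof adapts the decomposition over scales in \cite[Lem.~5.3]{DM}.

\begin{lemma}\label{lem:forget}
Let $Q$ be a block containing $\La_R(x)$, with $\La_R(x)\cap\partial Q=\emptyset$. If $r\le R$ and $X$ depends on the edges of $\La_r(x)$, then
\[
\big\|\phi[X\,|\,\pi_Q]-\phi[X]\big\|_1\lesssim\De(r,R)\|X\|_1.
\]
\end{lemma}

\begin{proof}
We may assume that $x=0$, $\phi[X]=0$ and $R\ge16r$. It suffices to bound $\phi[Xg]$ for a function $g$ of $\pi_Q$ with $|g|\le1$.

Let $r_i:=2^ir$ and let $I$ be the largest index with $r_I\le R/4$. Put $g_0:=g$. For $1\le i\le I$, let $g_i$ be the value of $g$ after closing all edges with an endpoint in $\La_{r_i}$. If $g_{i-1}\ne g_i$, then closing these edges separates two vertices of $\partial Q$. The annulus between $\La_{2r_i}$ and $\partial\La_R$ is then crossed by two distinct clusters, hence by four alternating arms.

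By (B), it follows that $|\phi[X(g_0-g_1)]|\lesssim\pi_4(4r,R)\|X\|_1$. For $i\ge2$, the variable $g_{i-1}-g_i$ does not depend on the edges touching $\La_{r_{i-1}}$, so
\[
|\phi[X(g_{i-1}-g_i)]|\lesssim\De(r,r_{i-1})\,\pi_4(2r_i,R)\|X\|_1.
\]
By (C), the $i$-th of these terms is $\lesssim(r_i/R)^c\De(r,R)\|X\|_1$. Finally, $|\phi[Xg_I]|\lesssim\De(r,R)\|X\|_1$ by (B). Summing gives the claim.
\end{proof}

Set $M:=(M_0+2)^2$.

\begin{lemma}\label{lem:product}
Let $B_i$ be distinct $R$-blocks based at points $x_i\in R\bbZ^2$, and let $X_i\ge0$ depend on $B_i$. Then
\[
\phi\Big[\prod_iX_i\Big]\le\prod_i\big(2\phi[X_i^M]\big)^{1/M}.
\]
The same bound holds with $\phi_{G,0}$ on the left if $\La_{M_0R}(x_i)\subset G$ for all $i$. (For a cylinder, we take these boxes inside one fundamental domain.)
\end{lemma}

\begin{proof}
Split the blocks into $M$ classes according to $x_i$ modulo $(M_0+2)R$, and apply H\"older's inequality. Within a class, $\La_{M_0R}(x_i)$ meets no other block. Conditioning on its exterior and using (D) therefore removes the factors one at a time.
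\end{proof}

\section{Upper bound on the number of zeros}\label{sec:upper}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:majorant}
There exist $C,r_0>0$ with the following property. For every $0<r\le r_0$ there is a real polynomial $P_r$ of degree at most two, with $P_r(0)=0$, such that as $G\to\infty$, uniformly in $|z|\le r$,
\[
\frac1{|G|}\log\Big|\frac{Z_G(z)}{Z_G(0)}\Big|\le\Re P_r(z)+\frac C{\xi(r)^2}+o(1).
\]
\end{proposition}

Let us first deduce the upper bounds in Theorems~\ref{thm:zeros} and~\ref{thm:fixed}. By Jensen's formula,
\begin{equation}\label{eq:jensen}
J_G(r):=\int_0^r\calN_G(s)\frac{ds}s=\frac1{2\pi}\int_0^{2\pi}\log\Big|\frac{Z_G(re^{iy})}{Z_G(0)}\Big|\,dy\le\Big(\frac C{\xi(r)^2}+o(1)\Big)|G|.
\end{equation}
The upper bounds follow from $\calN_G(r)\log2\le J_G(2r)$ and \eqref{eq:xi}.

Integrating out blocks one scale after another is a standard way to control complex weights; see for instance \cite{OP}. For the random-cluster model, analyticity near a fixed non-critical $p$ is studied in \cite{DG}. Here we must work at criticality, with a radius of the optimal order at each scale.

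\subsection{The induction hypothesis}

Using \eqref{eq:w}, fix an integer $K$ such that $w(KR)\le w(R)/(2M)$ for all $R$. For $\ep>0$, put $R_j:=K^j$ and $\rho_j:=\ep w(R_j)$. For an $R_j$-block $B$, define
\[
c_j(z):=\phi[e^{zN_B}],\qquad\chi_B(z):=\frac{\phi[e^{zN_B}\,|\,\pi_B]}{c_j(z)}.
\]
Consider the property
\begin{equation}\tag{$H_j$}
c_j\ne0\text{ on }\{|z|\le\rho_j\},\quad\text{and}\quad\phi\big[|\chi_B(z)|^s\big]\le2\ \text{ whenever }s\ge1\text{ and }s|z|\le\rho_j.
\end{equation}
For fixed $j$ it holds when $\ep$ is small, because $\chi_B(z)=1+O(R_j^2|z|)$. Let $j(\ep)\le\infty$ be the supremum of the $j$ for which $(H_0),\dots,(H_j)$ all hold. We will show that $j(\ep)=\infty$ for small $\ep$.

For $j\le j(\ep)$, expand
\[
\chi_B(z)=1+\sum_{k\ge1}\Phi_{B,k}\,(z/\rho_j)^k.
\]
Since $\phi[\chi_B]=1$, the variables $\Phi_{B,k}$ are centred. Cauchy's formula on the circle of radius $\rho_j/s$ gives
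\begin{equation}\label{eq:cauchy}
\|\Phi_{B,k}\|_s\le2s^k\qquad(s\ge1).
\end{equation}
If a block $Q$ is tiled by blocks $B$ of a smaller scale, conditional independence gives
\begin{equation}\label{eq:recursion}
\chi_Q=\phi\Big[\prod_B\chi_B\,\Big|\,\pi_Q\Big]\Big/\phi\Big[\prod_B\chi_B\Big].
\end{equation}

\subsection{The hypothesis improves itself}

\begin{lemma}\label{lem:improve}
There is $\eta(\ep)$, tending to $0$ with $\ep$, such that for every $j\le j(\ep)$, every $R_j$-block $B$ and every $|z|\le\rho_j/2$,
\[
\|\chi_B(z)-1\|_1\le\eta(\ep)\,|z|/\rho_j.
\]
\end{lemma}

\begin{proof}
Set
\[
a_k:=\limsup_{\ep\to0}\sup_{j\le j(\ep)}\|\Phi_{B,k}\|_1\in[0,2].
\]
By \eqref{eq:cauchy} and dominated convergence, it suffices to show that $a_k=0$ for every $k$.

Fix a large power $D$ of $K$. The constants in $\lesssim$ below depend neither on $D$ nor on $\ep$. The finitely many scales $R_j<D$ do not contribute to $a_k$, since at a fixed scale $\Phi_{B,k}$ is $\ep^k$ times a fixed variable. So let $Q$ be an $R_j$-block with $R_j\ge D$ and $j\le j(\ep)$. Tile it by $D^2$ blocks $B$ of size $S:=R_j/D$, and put
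\[
\tau:=\frac{w(DS)}{w(S)}=\frac1{D^2\De(S,DS)}.
\]
Then $\tau\le1$, and $\tau\lesssim D^{\theta-2}$ by \eqref{eq:w}. Also $\De(S,dS)\lesssim\De(S,DS)(D/d)^\theta$ for $d\le D$. Since $\theta>1$, this gives
\begin{equation}\label{eq:layers}
D\sum_{d=1}^D\De(S,dS)\lesssim D^{\theta-1}/\tau.
\end{equation}
Arrange the blocks $B$ in concentric layers, numbered $d=1,2,\dots$ from $\partial Q$ inwards. Each layer has at most $4D$ blocks.

\medskip\noindent\emph{The case $k=1$.} We have $\Phi_{Q,1}=\rho_j(\phi[N_Q\,|\,\pi_Q]-\phi[N_Q])$. For an edge $f$ outside the first layer, Lemma~\ref{lem:forget} gives $\|\phi[\omega_f\,|\,\pi_Q]-\phi[\omega_f]\|_1\lesssim\De(S)$. The total contribution of these edges to $\|\Phi_{Q,1}\|_1$ is therefore
\[
\lesssim\rho_j(DS)^2\De(S)=\ep/\De(S,DS)\lesssim\ep D^\theta.
\]
The first layer contributes $\tau\,\phi[\sum_B\Phi_{B,1}\,|\,\pi_Q]$, where the sum runs over that layer. By (B) and \eqref{eq:cauchy}, the sum over each of its four sides has variance bounded by a constant times the left side of \eqref{eq:layers}. This contribution thus has norm
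\[
\lesssim\tau(D^{\theta-1}/\tau)^{1/2}\lesssim D^{\theta-3/2}.
\]
Letting $\ep\to0$ and then $D\to\infty$ gives $a_1=0$.

\medskip\noindent\emph{The case $k\ge2$.} Assume that $a_1=\dots=a_{k-1}=0$. By interpolation with \eqref{eq:cauchy}, the coefficients of order less than $k$ tend to $0$ in every $L^s$, $s<\infty$, uniformly in $j\le j(\ep)$. Comparing coefficients in \eqref{eq:recursion}, we get
\[
\Phi_{Q,k}=\tau^k\sum_B\phi[\Phi_{B,k}\,|\,\pi_Q]+\mathrm{Rem}.
\]
The remainder is a sum of terms whose number depends only on $k$ and $D$. Each term is a product of expectations and conditional expectations of monomials in coefficients of order less than $k$, and involves at least one such coefficient. By H\"older's inequality, $\|\mathrm{Rem}\|_1\to0$ uniformly as $\ep\to0$.

For $B$ in layer $d$, Lemma~\ref{lem:forget} gives $\|\phi[\Phi_{B,k}\,|\,\pi_Q]\|_1\lesssim\De(S,dS)\|\Phi_{B,k}\|_1$; for bounded $d$ this is trivial. By \eqref{eq:layers} and $\tau^{k-1}\le\tau\lesssim D^{\theta-2}$, we obtain $a_k\lesssim D^{2\theta-3}a_k$. Taking $D$ large forces $a_k=0$.
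\end{proof}

\subsection{Proof of Proposition~\ref{prop:majorant}}

\emph{Step 1: the hypothesis holds at every scale.} Let $j\le j(\ep)$. Tile an $R_{j+1}$-block $Q$ by $K^2$ blocks $B$, and set $W_j:=\prod_B\chi_B$. Suppose that $s\ge1$ and $s|z|\le\rho_{j+1}$. Then $2Ms|z|\le\rho_j$, so Lemma~\ref{lem:product} and $(H_j)$ give
\[
\phi\big[|W_j(z)|^{2s}\big]\le4^{K^2}.
\]
By Lemma~\ref{lem:improve} and Markov's inequality, all the blocks satisfy $|\chi_B(z)-1|\le\sqrt\eta/s$ outside an event of probability at most $K^2\sqrt\eta$. Apply the Cauchy--Schwarz inequality on this exceptional event. We find $\eta'(\ep)\to0$, independent of $j$, $s$ and $z$, such that
\begin{equation}\label{eq:W}
\phi\big[|W_j(z)|^s\big]\le1+\eta',\qquad\big|\phi[W_j(z)]-1\big|\le\eta'.
\end{equation}
The second bound holds on the whole disc $|z|\le\rho_{j+1}$, by taking $s=1$. Since $\phi[W_j(0)]=1$, the Schwarz lemma improves it to $\eta'|z|/\rho_{j+1}\le\eta'/s$.

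Hence $c_{j+1}=c_j^{K^2}\phi[W_j]$ has no zero in this disc, and \eqref{eq:recursion} gives
\[
\phi\big[|\chi_Q(z)|^s\big]\le\frac{1+\eta'}{(1-\eta'/s)^s}\le\frac{1+\eta'}{1-\eta'}.
\]
Fix $\ep$ so small that $\eta'\le1/3$. Then $(H_{j+1})$ holds, so $j(\ep)=\infty$.

\medskip\noindent\emph{Step 2: the normalisation is almost quadratic.} On $|z|\le\rho_j$,
\[
R_j^{-2}\log c_j=\log c_0+\sum_{i=1}^jR_i^{-2}\log\phi[W_{i-1}].
\]
By \eqref{eq:W}, $\log\phi[W_{i-1}]$ is bounded by $1$ on $|z|\le\rho_i$, and $\log c_0$ is bounded on $|z|\le\rho_0$. Let $P^{(j)}$ be the Taylor polynomial of degree two of $(2R_j^2)^{-1}\log c_j$ at $0$. For $|z|\le\rho_j/2$, Cauchy's estimates and \eqref{eq:w} give
\begin{equation}\label{eq:taylor}
\Big|\frac{\log c_j(z)}{2R_j^2}-P^{(j)}(z)\Big|\lesssim\sum_{i=0}^jR_i^{-2}\Big(\frac{\rho_j}{\rho_i}\Big)^3\lesssim R_j^{-2}\sum_{i=0}^j\Big(\frac{R_i}{R_j}\Big)^{4-3\theta}\lesssim R_j^{-2}.
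\end{equation}

\medskip\noindent\emph{Step 3: large graphs.} Given a small $r$, take the largest $j$ with $r\le\rho_j/M$. By (E) and \eqref{eq:w}, $R_j\asymp\xi(r)$. All but $o(|G|)$ edges of $G$ can be tiled by $b=(1+o(1))|G|/(2R_j^2)$ blocks of size $R_j$ to which Lemma~\ref{lem:product} applies. Condition on their partitions and on the remaining edges. For $|z|\le r$ we obtain
\[
\Big|\frac{Z_G(z)}{Z_G(0)}\Big|=\big|\phi_{G,0}[e^{z|\omega|}]\big|\le e^{o(|G|)}|c_j(z)|^b\,\phi_{G,0}\Big[\prod_B|\chi_B(z)|\Big]\le e^{o(|G|)}|c_j(z)|^b\,4^b.
\]
Together with \eqref{eq:taylor}, this proves the proposition with $P_r:=P^{(j)}$.\qed

\section{The cusp: proof of Theorem~\ref{thm:cusp}}\label{sec:cusp}

Write $\Sigma(a,b):=\sum_{a<\ell\le b}\ell\De(\ell)^2$. We prove a statement which also covers $q\ge2$.

\begin{proposition}\label{prop:cusp}
There exists $q_0\in(1,2)$ such that, for every $q\in(q_0,4)$, there are $A>1$ and $t_0>0$ for which
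\[
F''(t')-F''(t)\gtrsim t^{-2}\xi(t)^{-2}\qquad\text{whenever }0<At'\le t\le t_0.
\]
Moreover, $|F''(t')-F''(t)|\lesssim\Sigma(L_t,L_{t'})+L_t^2\De(L_t)^2$ for $0<t'\le t\le t_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
For $q<2$ we have $\iota>1$, so (G) and (E) give
\[
\Sigma(L_t,\infty)\lesssim L_t^2\De(L_t)^2\asymp t^{-2}\xi(t)^{-2},
\]
which tends to $0$ with $t$. Hence $F''$ has a finite limit at $0^+$. By duality $F(t)-t/2$ is even, and $F$ is differentiable at $0$ because the critical measure is unique. Thus $F$ is $C^2$ near $0$. Let $t'\to0$ in the two bounds of the proposition.
\end{proof}

The idea of the proof is that passing from $t'$ to $t$ removes the covariances at distances between $L_t$ and $L_{t'}$. When $\iota$ is less than $1$ or close to $1$, this loss outweighs every other change. We therefore need constants which do not degenerate as $q\nearrow2$.

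\emph{In the rest of this section, the implicit constants are independent of $q\in[3/2,2]$.} They may depend on $q$ when $q>2$. The thresholds beyond which a scale is called large may always depend on $q$.

\subsection{A uniform lower bound on the mixing rate}

The constants in \cite{Pei} depend on $q$, so we go back to the scaling limit. By \cite[Thm.~1.1(ii)]{OAI}, the rescaled interface loops under $\phi$ converge in law to the whole-plane nested $\mathrm{CLE}_\kappa$. The topology is the one in which loops of macroscopic spherical diameter are matched bijectively and compared uniformly up to reparametrisation. Reading the mixing rate from the parity of a number of loops is an idea of \cite{LWZ}, also used in \cite{Pei}.

\begin{lemma}\label{lem:uniform}
For every integer $T\ge8$, we have $\liminf_{r\to\infty}\De(r,Tr)\gtrsim T^{-\iota}$.
\end{lemma}

\begin{proof}
Let $A_r$ and $A_r^*$ be the events that the annulus between $\La_r$ and $\partial\La_{2r}$ contains an open circuit, respectively a dual-open circuit, around $0$. The variable $\sigma_r:=\mathbf1_{A_r}-\mathbf1_{A_r^*}$ is increasing. By FKG and \cite[Lem.~4.10]{DM},
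\[
\Cov(\sigma_r,\sigma_{Tr})\ge\Cov(\mathbf1_{A_r},\mathbf1_{A_{Tr}})\gtrsim\De(r,Tr).
\]
The matching upper bound follows from (B) and (A). We claim that this covariance converges as $r\to\infty$.

For a loop $\gamma$, let $m_-(\gamma)$ and $m_+(\gamma)$ be the minimum and maximum of $|\cdot|_\infty$ on $\gamma$. Almost surely, the limiting ensemble has finitely many loops of diameter above a given size meeting a given compact set, and no loop through $0$ \cite[Lem.~3.1]{Pei}. By scale invariance and Fubini's theorem, no loop has $m_\pm$ equal to a given positive number. With probability tending to one, therefore, no lattice loop of diameter at least $r/2$ has $m_\pm$ within a bounded distance of $r$, $2r$, $Tr$ or $2Tr$. We work on this event.

If some loop crosses the annulus, neither $A_r$ nor $A_r^*$ occurs. If some loop around $0$ lies in the annulus, both occur. In either case $\sigma_r=0$. Otherwise, consider the primal or dual cluster just outside the last loop around $0$ with $m_+\le2r$. It crosses the annulus. There is no crossing of the opposite type, since a loop would run between the two. So $\sigma_r=1$ if this cluster is primal, and $\sigma_r=-1$ if it is dual.

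The types of successive clusters around $0$ alternate. Hence $\sigma_r\sigma_{Tr}$ is either $0$, in the cases above, or $(-1)^N$, where $N$ counts the loops around $0$ with $2r<m_+\le2Tr$. This functional of the loops is almost surely continuous at the limit, so $\phi[\sigma_r\sigma_{Tr}]$ converges. The same description shows that shifting the annulus by $(\frac12,\frac12)$ changes $\phi[A_r]$ by $o(1)$. Self-duality then gives $\phi[\sigma_r]\to0$, which proves the claim.

It follows that $\limsup_r\De(r,Tr)\lesssim\liminf_r\De(r,Tr)$. On the other hand,
\[
\De(1)\prod_{i<n}\De(T^i,T^{i+1})=\De(T^n)=T^{-\iota n+o(n)}
\]
by (G), so the $\limsup$ is at least $T^{-\iota}$.
\end{proof}

Since $\iota<5/4<\theta$, a large $T$ independent of $q\in[3/2,2]$ satisfies $\De(r,Tr)\ge T^{-\theta}$ for all large $r$. Iterating gives $\De(d)\lesssim(L/d)^\theta\De(L)$ for large $d\le L$. As $3\theta<4$ and $L^4\De(L)^3\to\infty$, we deduce that for large $L$,
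\begin{equation}\label{eq:cube}
\sum_{d\le L}d^3\De(d)^3\lesssim L^4\De(L)^3.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:cusp}}

Let $0<t'\le t$ with $t$ small, and write $L:=L_t$ and $L':=L_{t'}$. We split the sum $\sum_f(\Gamma_{t'}(f)-\Gamma_t(f))$ according to the distance $d$ between $e$ and $f$. The number of edges at distance $d$ is of order $d$.

\medskip\noindent\emph{Edges with $d\le L$.} By (E) and (A), the set of $u\in(0,t)$ with $L_u\ge\ell$ has measure $\lesssim\min\{t,w(\ell)\}$. Integrating the derivative bound of (F) over $u\in(t',t)$ gives
\[
|\Gamma_{t'}(f)-\Gamma_t(f)|\lesssim t\,d^2\De(d)^3+\De(d)\Big(t\sum_{\ell=d}^L\ell\De(\ell)^2+\sum_{\ell>L}\frac{\De(\ell)}\ell\Big).
\]
By (A), $\sum_{d\le\ell}d\De(d)\lesssim\ell^2\De(\ell)$ and $\sum_{\ell>L}\De(\ell)/\ell\lesssim\De(L)$. Using also \eqref{eq:cube} and $t\asymp w(L)$, we find
\[
\sum_{f:\,d\le L}|\Gamma_{t'}(f)-\Gamma_t(f)|\lesssim t\sum_{\ell\le L}\ell^3\De(\ell)^3+L^2\De(L)^2\lesssim L^2\De(L)^2.
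\]

\medskip\noindent\emph{Edges with $d>L$.} By (F), the sum of $\Gamma_t(f)$ over these edges lies between $0$ and $CL^2\De(L)^2$. The sum of $\Gamma_{t'}(f)$ lies between $c\Sigma(L,L')$ and $C\Sigma(L,L')+CL'^2\De(L')^2$. Moreover, $L'^2\De(L')^2\lesssim\Sigma(L,L')+L^2\De(L)^2$ by monotonicity of $\De$.

\medskip
Altogether, this proves the second assertion, as well as
\begin{equation}\label{eq:cusp}
F''(t')-F''(t)\ge c_1\Sigma(L,L')-C_1L^2\De(L)^2.
\end{equation}
For fixed $k$ and large $L$, Lemma~\ref{lem:uniform} gives
\[
\Sigma(L,2^kL)\ge c_2L^2\De(L)^2\sum_{i=3}^k4^{i(1-\iota)}.
\]
The constants $c_1,c_2,C_1$ depend neither on $k$ nor on $q\in[3/2,2]$. Choose $k$ with $c_1c_2(k-2)\ge4C_1$. Since $\iota\to1$ as $q\to2$, we may then choose $q_0\in[3/2,2)$ such that $4^{k(1-\iota)}\ge1/2$ for all $q\in(q_0,2]$. For $q>2$ this last inequality is automatic, and $k$ is chosen in terms of $q$.

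Finally, by (E) and \eqref{eq:xi}, there is $A$, which may depend on $q$, such that $At'\le t$ implies $L'\ge2^kL$. The right side of \eqref{eq:cusp} is then at least $C_1L^2\De(L)^2\asymp t^{-2}\xi(t)^{-2}$.\qed

\section{Lower bound on the number of zeros}\label{sec:lower}

We first bound from below the integrated count $J_G$ of \eqref{eq:jensen}.

\begin{proposition}\label{prop:lower}
For small $r$, each of the following quantities is $\gtrsim\xi(r)^{-2}$:
\begin{itemize}
\item[(a)] $\liminf_n\min_\psi J^\psi_{\La_n}(r)/|\La_n|$, if $q_0<q<4$;
\item[(b)] $\liminf_n\max_\psi J^\psi_{\La_n}(r)/|\La_n|$, if $1<q<2$;
\item[(c)] $\liminf_n\limsup_mJ_{\sfC_{n,m}}(r)/|\sfC_{n,m}|$, if $q\in(1,2)$ is transcendental.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:zeros} and~\ref{thm:fixed}]
The upper bounds were proved in Section~\ref{sec:upper}. For $0<x<1$,
\[
\calN_G(r)\log(1/x)\ge J_G(r)-J_G(xr).
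\]
By \eqref{eq:jensen} and \eqref{eq:xi}, $J_G(xr)\le(Cx\,\xi(r)^{-2}+o(1))|G|$. Taking for $x$ a small constant, we may replace $J$ by $\calN$ in Proposition~\ref{prop:lower}. Note that (a) and (b) together cover all of $1<q<4$.
\end{proof}

\subsection{Few zeros imply a harmonic limit}

Fix $r_0$ small, and suppose that one of the three bounds fails on $(0,r_0]$. Then there are $r_i\le r_0$ and finite families $\calG_i$ such that, with $\ell_i:=\xi(r_i)$,
\begin{equation}\label{eq:few}
\max_{G\in\calG_i}\ell_i^2J_G(r_i)/|G|\longrightarrow0.
\end{equation}
The family $\calG_i$ depends on the case:
\begin{itemize}
\item in (a), it is a box $\La_{n_i}$ with one boundary condition;
\item in (b), it is a box $\La_{n_i}$ with all boundary conditions;
\item in (c), it consists of the cylinders $\sfC_{n_i,m_i+s}$ with $0\le s<D(n_i)$, where $D(n)$ is defined in Section~\ref{sec:bc}.
\end{itemize}
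We may take $n_i$ as large as we wish given $r_i$, and $m_i$ as large as we wish given $n_i$. Thus every error which vanishes as $G\to\infty$ at fixed $r$ may be assumed to be $o(1)$ as $i\to\infty$, even after multiplication by $\ell_i^2$.

For $G\in\calG_i$, $|z|\le1$ and $x\in[-1,1]$, set
\[
u_G(z):=\frac{\ell_i^2}{|G|}\log\Big|\frac{Z_G(r_iz)}{Z_G(0)}\Big|-\ell_i^2\Re P_{r_i}(r_iz),\qquad U_i(x):=\ell_i^2\big(F(r_ix)-F(0)-P_{r_i}(r_ix)\big).
\]
Then $u_G(0)=0$, and $u_G\le C$ by Proposition~\ref{prop:majorant}. Moreover, $u_G=U_i+o(1)$ uniformly on $[-1,1]$.

\begin{lemma}\label{lem:harmonic}
There is a harmonic function $h$ on the open unit disc, with $h(0)=0$, such that along a subsequence, $U_i\to h$ in $L^1([-\frac12,\frac12])$ and $\max_{G\in\calG_i}u_G\le h+o(1)$ locally uniformly.
\end{lemma}

\begin{proof}
Define
\[
g_G(z):=\frac{\ell_i^2}{|G|}\sum_a\log\Big|\frac{1-\bar az}{z-a}\Big|\ge0,
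\]
where $a$ runs over the zeros of $Z_G(r_i\,\cdot)$ in the open unit disc. The function $h_G:=u_G+g_G$ is harmonic, symmetric under conjugation, and at most $C$ by the maximum principle. Also $h_G(0)=g_G(0)=\ell_i^2J_G(r_i)/|G|$, which tends to $0$ by \eqref{eq:few}. By Harnack's inequality, the $h_G$ form a normal family.

For every $a$ in the disc,
\[
\int_{-1/2}^{1/2}\log\Big|\frac{1-\bar ax}{x-a}\Big|\,dx\lesssim\log\frac1{|a|}.
\]
Indeed, the integral is bounded for $|a|\le3/4$, and Harnack's inequality applies for $|a|>3/4$. Therefore $h_G-U_i\to0$ in $L^1([-\frac12,\frac12])$, uniformly in $G\in\calG_i$.

Pick one graph in each $\calG_i$, and pass to a subsequence along which $h_G$ converges to some $h$. Then $U_i\to h$ in $L^1$. Any limit point obtained from another choice of graphs agrees with $h$ on the segment. Two symmetric harmonic functions which agree on a real segment are equal. Hence $h_G\to h$ uniformly in $G\in\calG_i$, and we conclude from $u_G\le h_G$.
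\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(a)]
The second derivative of $P_{r_i}$ is constant. By Proposition~\ref{prop:cusp} and \eqref{eq:xi}, for $0<x<1/2$,
\[
U_i''(x/A)-U_i''(x)\gtrsim\frac{\xi(r_i)^2}{x^2\xi(r_ix)^2}\gtrsim x^{2/(2-\theta)-2}=x^{6/7}.
\]
This inequality passes to $h$ in the sense of distributions. But $h$ is smooth at $0$, so $h''(x/A)-h''(x)=O(x)$, a contradiction.
\end{proof}

\subsection{The cost of many crossing clusters}

Fix $r\le r_0$ and $0<\delta<1/10$. Put $\ell:=\xi(r)\ge1$ and $k:=\lfloor\delta n/\ell\rfloor$. Let $G$ be either $\La_n$ with free boundary conditions, or $\sfC_{n,m}$. Let $\calE$ be the event that at least $k$ distinct clusters cross the box from left to right, or wind around the cylinder, respectively.

\begin{lemma}\label{lem:cost}
There are $c,C>0$, independent of $r$ and $\delta$, such that as $G\to\infty$,
\[
\frac{\ell^2}{|G|}\log\phi_{G,0}[\calE]\ge-C\delta^2-o(1),\qquad\sup_{t\le-r/4}\frac{\ell^2}{|G|}\log\phi_{G,t}[\calE]\le-c\delta+o(1).
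\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the horizontal length of $G$, so that $|G|\asymp n\lambda$. Take $2k$ edge-disjoint horizontal strips of height $H:=\lfloor\ell/\delta\rfloor$. Require open and dual-open long crossings in alternate strips; on the cylinder, require winding circuits. These events together imply $\calE$.

At $t=0$, whatever the configuration outside a strip, its event has probability at least $e^{-C(\lambda/H+H)}$. This follows from the crossing estimates and FKG, the term $H$ paying for the two ends by finite energy. The product of these $2k$ bounds gives the first inequality.

Now let $t\le-r/4$ and $G=\La_n$. Reveal the clusters of the vertices of the left side one after another. At each stage the unexplored edges have free boundary conditions, so their law is dominated by $\phi_{-r/4}$. Consequently
\[
\phi_{G,t}[\calE]\le\big((2n+1)\,\phi_{-r/4}[0\leftrightarrow\partial\La_n]\big)^k=\exp\Big(-\frac{kn}{\xi(-r/4)}+o(n^2)\Big),
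\]
and $\xi(-r/4)\asymp\ell$.

The cylinder contains $\lfloor m/(2n+1)\rfloor$ disjoint copies of $\La_n$, and its event $\calE$ implies the box event in each copy. Changing the boundary condition of $\La_n$ multiplies probabilities by at most $q^{8n}$. So the second inequality for cylinders follows from that for boxes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}(b) and (c)}\label{sec:bc}

Let $G_i\in\calG_i$ be the box with free boundary conditions in case (b), and the shortest cylinder in case (c). Let $Y_i$ be the partition function of $G_i$ restricted to $\calE$, and put
\[
y_i(z):=\frac{\ell_i^2}{|G_i|}\log\Big|\frac{Y_i(r_iz)}{Z_{G_i}(0)}\Big|-\ell_i^2\Re P_{r_i}(r_iz)-h(z).
\]
This function is subharmonic. We claim that
\begin{equation}\label{eq:dominate}
y_i\le o(1)\qquad\text{uniformly on }\{|z|\le3/4\}.
\end{equation}

Let us first see why this gives a contradiction. For real $x$,
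\[
y_i(x)=u_{G_i}(x)-h(x)+\frac{\ell_i^2}{|G_i|}\log\phi_{G_i,r_ix}[\calE].
\]
By Lemmas~\ref{lem:harmonic} and~\ref{lem:cost}, $y_i(0)\ge-C\delta^2-o(1)$, while $y_i\le-c\delta+o(1)$ on $I:=[-\frac12,-\frac14]$. Let $c_0>0$ be the harmonic measure of $I$ seen from $0$ in $\{|z|<3/4\}\setminus I$. The two-constants theorem \cite[Sec.~4.3]{Ran} and \eqref{eq:dominate} give $y_i(0)\le-c_0c\,\delta+o(1)$. This is impossible if $\delta$ was fixed smaller than $c_0c/C$.

It remains to prove \eqref{eq:dominate}. In each case we write $Y_i$ as a linear combination of the $Z_G$, $G\in\calG_i$.

\medskip\noindent\emph{Boxes.} For a partition $\pi$ of $\partial\La_n$, let $|\pi|$ be its number of classes. Let $Y_\pi$ be the total weight of the configurations inducing $\pi$, where only clusters not meeting $\partial\La_n$ receive a factor $q$. The event $\calE$ depends only on $\pi$, so $Y_i$ is a sum of terms $q^{|\pi|}Y_\pi$.

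Write $\sigma\ge\pi$ if $\sigma$ is coarser than $\pi$, and set $(q)_j:=q(q-1)\cdots(q-j+1)$. The classical identity $q^{|\pi|}=\sum_{\sigma\ge\pi}(q)_{|\sigma|}$ gives
\[
Z_{\La_n}^\psi=\sum_\pi q^{|\psi\vee\pi|}Y_\pi=\sum_{\sigma\ge\psi}(q)_{|\sigma|}\sum_{\pi\le\sigma}Y_\pi.
\]
For $1<q<2$ we have $|(q)_j|\ge(q-1)(2-q)>0$ for every $j$. Two M\"obius inversions therefore express $Y_\pi$ in terms of the $Z^\psi_{\La_n}$. There are at most $(8n)^{8n}$ partitions, and the M\"obius function of the partition lattice is bounded by $(8n)!$. Hence, for all complex $z$,
\[
|Y_i(z)|\le e^{Cn_i\log n_i}\max_\psi|Z^\psi_{\La_{n_i}}(z)|.
\]
Since $Z^\psi_{\La_n}(0)\le Z^0_{\La_n}(0)$, Lemma~\ref{lem:harmonic} gives \eqref{eq:dominate}.

\medskip\noindent\emph{Cylinders.} Put $v:=\sqrt q\,e^z$. We use the decomposition of Pasquier and Saleur \cite{PS}, in the form given in \cite[Secs.~2.2 and 3.2]{RJ}. For each $n$ there are finitely many matrices $T_0,T_1,\dots$, with entries polynomial in $v$ and $q$, such that
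\[
Z_{\sfC_{n,m}}=\sum_lc^{(l)}(q)\operatorname{Tr}T_l^m,\qquad c^{(l)}(q)=\sum_{j=0}^l(-1)^{l-j}\binom{l+j}{l-j}q^j.
\]
Keeping only the monomials $q^j$ in the $c^{(l)}$ gives the total weight of the configurations with exactly $j$ winding clusters.

Let $\lambda_1,\dots,\lambda_D$, with $D=D(n)$, be the distinct non-zero eigenvalues of the $T_l$ in an algebraic closure of $\mathbb C(v)$. Write $Y_m$ for the partition function of $\sfC_{n,m}$ restricted to $\calE$. Then
\[
Z_{\sfC_{n,m}}=\sum_{j}a_j\lambda_j^m,\qquad Y_m=\sum_jb_j\lambda_j^m,
\]
with $a_j$ and $b_j$ independent of $m$. Each $a_j$ is a non-trivial integer combination of the $c^{(l)}(q)$. These polynomials have distinct degrees and $q$ is transcendental, so $a_j\ne0$.

Inverting a Vandermonde matrix, we write $Y_m$ as a combination of the $Z_{\sfC_{n,m+s}}$, $0\le s<D$, with coefficients independent of $m$. Apply to these coefficients a $\mathbb C(v)$-linear projection onto $\mathbb C(v)$, and clear denominators. This produces polynomials $Q\ne0$ and $Q_s$, independent of $m$, such that
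\[
Q(v)\,Y_m=\sum_{s<D}Q_s(v)\,Z_{\sfC_{n,m+s}}.
\]
Given $r_i$ and $n_i$, choose a circle centred at $0$, of radius in $[\frac34,\frac78]$, on which $Q(\sqrt q\,e^{r_iz})$ does not vanish. On this circle,
\[
|Y_i(r_iz)|\le C_i\max_{G\in\calG_i}|Z_G(r_iz)|,
\]
with $C_i$ independent of $m_i$. The ratios $Z_G(0)/Z_{G_i}(0)$ and the differences $|G|-|G_i|$ are also bounded independently of $m_i$. Taking $m_i$ large, Lemma~\ref{lem:harmonic} gives $y_i\le o(1)$ on the circle. The maximum principle then gives \eqref{eq:dominate}.\qed

\end{document}
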